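\documentclass[twocolumn,aps,superscriptaddress]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Lattice Polaron Binding Infinitely Many Hard-Core Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An impurity that attracts hard-core bosons on a square lattice forms a polaron whose dressing cloud is expected to be small, since no two bosons can share a site. In this study, we treat the dilute limit of the microscopic model without approximations and prove that this expectation fails. The number of bosons bound to the impurity is either infinite or below a constant independent of the coupling. It is infinite for all sufficiently weak attractions, whatever the impurity mass. For equal tunneling amplitudes it is also infinite for all sufficiently strong attractions, and it is at least two at every coupling. A heavier impurity instead binds exactly one boson at strong coupling. The polaron energy tends to the infimum of the cluster energies. For equal tunneling $t$ and weak attraction $U$, its magnitude exceeds the Chevy value by a factor at least of order $(t/U)^2$. Whenever infinitely many bosons bind, the residue vanishes faster than any power of the filling factor.
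\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms make it possible to follow a single impurity in a Bose gas from weak to resonant coupling~\cite{Jorgensen,Hu}, and the resulting Bose polaron has become a testing ground for many-body theory~\cite{Massignan,Grusdt}. Much of its difficulty comes from the many bosons that can take part in the dressing. At low density the polaron energy is expected to approach that of the deepest cluster formed by the impurity and the bosons~\cite{Yoshida}. A variational state with a few excitations~\cite{Chevy,Nakano} can reproduce this limit only if the cluster is small.

In optical lattices, polarons have been studied in superfluids and across the Mott transition with diagrammatic, variational and Monte Carlo methods~\cite{Ding,Colussi,Alhyder,Hartweg,Alhyder2}. A bath of hard-core bosons, which also models excitons in moir\'e materials, was considered by Santiago-Garc\'ia, Castillo-L\'opez and Camacho-Guardian~\cite{Source}. Combining spin-wave theory with a Chevy ansatz, they found that the attractive polaron keeps a finite energy at vanishing filling and loses its residue only at strong coupling. They expected the ansatz to be reliable because the hard core should prevent large clusters. In one dimension, simulations do find the two-body energy in the dilute limit~\cite{Dominguez}. In two dimensions, a recent Monte Carlo study of the repulsive polaron~\cite{Zhang} finds a nonzero residue at the fillings examined. It leaves aside the approach to unit filling, which is the particle-hole image of the dilute attractive problem.

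On the other hand, Chen, Prokof'ev and Svistunov~\cite{Chen} argued that a weak \emph{static} well traps infinitely many repulsive bosons, even hard-core ones. Their evidence for this ``trapping collapse'' comes from Gross-Pitaevskii theory and path-integral simulations, and they discussed a possible transition to a finite trapped number. This is the closest antecedent of our work. We know of no proof of the effect, even for a static well.

Motivated by these conflicting pictures, in this article we prove that trapping collapse occurs for the mobile impurity of Ref.~\cite{Source} and derive its consequences for the polaron energy and residue. Our main tool is a variational state that adds one boson to an exact, unknown cluster. For equal tunneling amplitudes we find collapse also at strong attraction, where the two-body state is tightly bound. For a heavier impurity we establish a transition between infinite and finite binding.

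\section{Model}

We place one impurity ($A$) and $N$ hard-core bosons ($B$) on a periodic square lattice of $N_s$ sites, with Hamiltonian
\begin{align}
\hat H={}&\sum_{i=A,B}t_i\sum_{\langle \mathbf r,\mathbf r'\rangle}
(\hat c^\dagger_{\mathbf r,i}-\hat c^\dagger_{\mathbf r',i})(\hat c_{\mathbf r,i}-\hat c_{\mathbf r',i})\nonumber\\
&+U\sum_{\mathbf r}\hat n_{\mathbf r,A}\hat n_{\mathbf r,B}.\label{H}
\end{align}
This is the model of Ref.~\cite{Source}, with energies measured from the band minima. We take $U<0$ and set $t_B=1$, $\alpha=t_A/t_B\ge0$ and $T=1+\alpha$.

Below, $|x|$ is the maximum norm. The positive constants $c$ and $C$ may change from line to line and depend only on $\alpha$ unless stated otherwise. For a function on the lattice we write
\[
\gamma_f(x)=\tfrac12\sum_{x'\sim x}[f(x')-f(x)]^2,\quad D(f)=\sum_x\gamma_f(x).
\]
We use two logarithmic profiles. The first is $\eta_R(d)=\min\{1,4\ln(1+d)/\ln R\}$, which vanishes at $d=0$ and equals one for $d\ge R^{1/4}$. The second, $\zeta_\Lambda(x)$, falls linearly in $\ln|x|$ from one at $|x|\le\sqrt\Lambda$ to zero at $|x|\ge\Lambda$. Direct summation gives $D(\eta_R(|\cdot|))\le C/\ln R$ and $D(\zeta_\Lambda)\le C/\ln\Lambda$.

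At zero total momentum, a state is a function of the boson positions $X=(x_1,\dots,x_N)$ relative to the impurity~\cite{LLP}. It vanishes when two positions coincide, and its energy is
\begin{equation}
H_N[\Psi]=\sum_{\rm moves}t\,(\Psi-\Psi')^2+U\sum_{X\ni0}\Psi(X)^2 .\label{form}
\end{equation}
A move is a hop of one boson ($t=1$) or a rigid shift of all of them by one site ($t=\alpha$). Primes denote values after the move, and a move and its reverse are counted once. By the triangle inequality, replacing a family of functions by the root of the sum of their squares cannot raise the total energy~\cite{LiebLoss}. Trial states therefore need not be symmetric, and ground states can be chosen symmetric and nonnegative.

Let $e_N$ be the bottom of the spectrum of $H_N$ on the infinite lattice. Adding a slow, distant boson shows that $0=e_0\ge e_1\ge e_2\ge\dots\ge U$. We define
\[
e_\infty=\lim_{N\to\infty} e_N,\qquad N_*=\min\{N:e_N=e_\infty\},
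\]
with $N_*=\infty$ if the limit is never attained. In two dimensions a dimer exists for every $U<0$, so $e_1=-\epsilon_b<0$ and $N_*\ge1$.

We need two standard identities. First, if $\Psi\ge0$ is a normalized ground state of energy $e$ and $F$ is bounded, the Schr\"odinger equation gives
\begin{equation}
(H_N-e)[F\Psi]=\sum_{\rm moves}t\,\Psi\Psi'(F-F')^2\le\langle\Gamma(F)\rangle .\label{gs}
\end{equation}
Here $\langle\cdot\rangle$ is the average with weight $\Psi^2$, and $\Gamma(F)=\frac12\sum_{X'}t(F-F')^2$ is summed over the allowed moves from $X$.

The second is the localization formula~\cite{CFKS}. Take an angle $\vartheta(x)\in[0,\pi/2]$ and, for each subset $I$ of the bosons, put $\Psi_I=\Psi\prod_{i\in I}\sin\vartheta(x_i)\prod_{i\notin I}\cos\vartheta(x_i)$. Then $\sum_I\Psi_I^2=\Psi^2$. In $\sum_IH_N[\Psi_I]$ each move acquires the extra term $2t\Psi\Psi'[1-\prod_i\cos(\vartheta_i-\vartheta_i')]$, so for any $\Psi$,
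\begin{subequations}\label{split}
\begin{equation}
H_N[\Psi]\ge\sum_IH_N[\Psi_I]-T\sum_{X,i}\gamma_\vartheta(x_i)\Psi(X)^2 .\label{splita}
\end{equation}
If $\vartheta(0)=0$, the bosons in $I$ never touch the impurity. Let $D_i$ be the hopping energy of boson $i$. Taking the norm over the coordinates in $I$ in all the remaining terms gives
\begin{equation}
H_N[\Psi_I]\ge e_{N-|I|}\|\Psi_I\|^2+\sum_{i\in I}D_i(\Psi_I).\label{splitb}
\end{equation}
\end{subequations}

With $\vartheta=\frac\pi2\min(1,|x|/R)$, Eqs.~\eqref{split} give $H_N\ge e_{N-1}-CN/R^2$ up to an operator of finite rank. Hence $e_N$ is an eigenvalue whenever $e_N<e_{N-1}$. If $N_*=\infty$, there are thus bound clusters with arbitrarily many bosons. If $N=N_*$ is finite, there is a normalized, symmetric ground state $\Psi\ge0$ of energy $e_\infty$, which we call a \emph{saturated cluster}.

Next, we propose an ansatz that attaches one more boson to a saturated cluster. Let $a(y;X)\in[0,1]$ be symmetric in $X$ and vanish for $y\in X$. For $W=(w_1,\dots,w_{N+1})$ we take
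\begin{equation}
\Xi=\Big[\sum_{i=1}^{N+1}\Xi_i^2\Big]^{1/2},\quad \Xi_i=a(w_i;W_{\hat\imath})\Psi(W_{\hat\imath}),\label{ansatz}
\end{equation}
where $W_{\hat\imath}$ omits $w_i$. We apply the computation behind Eq.~\eqref{gs} to $\Xi_i$ and drop the attraction felt by the new boson. This gives $(H_{N+1}-e_\infty)[\Xi_i]\le\mathcal W$, with the insertion cost
\begin{equation}
\mathcal W=\Big\langle D\big(a(\cdot;X)\big)+\sum_y\Gamma\big(a(y;\cdot)\big)\Big\rangle,\label{cost}
\end{equation}
where $y$ moves together with $X$ in a shift. To make $\Xi$ normalizable, one replaces $a$ by $\min(a,\zeta_\Lambda)$, at an extra cost $C/\ln\Lambda$. The nonnegative sums below converge monotonically as $\Lambda\to\infty$, so we omit this cutoff.

Taking the square root in Eq.~\eqref{ansatz} lowers the energy of each move by $tG$, where
\[
G=2\Big(\Xi\,\Xi'-\sum_l\Xi_l\Xi_l'\Big)=\sum_l\big(\lambda^{1/2}\Xi_l-\lambda^{-1/2}\Xi_l'\big)^2 .
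\]
Here $\lambda=\Xi'/\Xi$, and $G=0$ if $\Xi\,\Xi'=0$. Since $H_{N+1}\ge e_\infty$, the total gain cannot exceed the total cost:
\begin{equation}
\sum_{\rm moves}tG\le(N+1)\mathcal W.\label{nobind}
\end{equation}

To estimate the gain, fix an integer $M\ge1$. To each configuration $Y$ of $N-1$ bosons assign, symmetrically, a radius $R=R(Y)\ge R_0\ge 2M^4$ and the region $\Omega(Y)=\{x:|x|>R+R^{1/4}\}$. We require that
\begin{enumerate}
\item[i)] at most $M$ bosons of $Y$ lie beyond $R$;
\item[ii)] in any $X$, at most $M$ indices $i$ have $x_i\in\Omega(X_{\hat\imath})$;
\item[iii)] $a(y;Y,x)=1$ whenever $y\in\Omega(Y)$ and $\dist(y,Y\cup\{x\})\ge R^{1/4}$.
\end{enumerate}

Consider a hop of boson $k$ from $x$ to $x'$. Let boson $j$ be at $y$, and let $Y$ denote the others. We call $j$ a partner if $x,x',y\in\Omega(Y)$, if $\dist(y,Y)\ge R^{1/4}$, and if $x$ and $x'$ are at least $R^{1/4}$ away from $Y\cup\{y\}$. For a partner, iii) gives $\Xi_k=\Xi_k'=\Psi(Y,y)$, $\Xi_j=\Psi(Y,x)$ and $\Xi_j'=\Psi(Y,x')$.

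By ii) there are at most $M$ partners. We may therefore allot to each its own term in $G$ and a fraction $1/M$ of the term $l=k$. Write $q=\Psi(Y,y)/\sqrt M$, $\Xi_j=q\sinh s$ and $\Xi_j'=q\sinh s'$. The allotted share is
\begin{gather*}
q^2\big[\lambda\cosh^2s+\lambda^{-1}\cosh^2s'-2-2\sinh s\sinh s'\big]\\
\ge2q^2[\cosh(s-s')-1]\ge q^2(s-s')^2 .
\end{gather*}
Summing over the $N(N+1)$ pairs $(k,j)$ and setting $\psi_Y(x)=\sqrt N\,\Psi(Y,x)$, we obtain from Eq.~\eqref{nobind}
\begin{equation}
\mathcal W\ge\sum_{Y,y}\frac{\psi_Y(y)^2}{M}\,D_{Y,y}\!\left(\arsinh\frac{\sqrt M\,\psi_Y}{\psi_Y(y)}\right).\label{gain}
\end{equation}
The sum runs over $y\in\Omega(Y)$ with $\psi_Y(y)>0$ and $\dist(y,Y)\ge R^{1/4}$. The form $D_{Y,y}$ keeps the bonds of $\Omega(Y)$ whose ends are at least $R^{1/4}$ away from $Y\cup\{y\}$.

A normalizable $\psi_Y$ must decay, and in two dimensions each halving between $\psi_Y(y)$ and $\psi_Y(y)/\sqrt M$ contributes on average at least a constant to $D_{Y,y}$. Appendices~\ref{appA} and~\ref{appB} make this precise and show that every saturated cluster obeys
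\begin{equation}
\mathcal W\ge c\,\ln(2M)\left[\frac{(\mu-CR_0^{-1/5})_+}{M}\right]^2 .\label{master}
\end{equation}
Here $\mu=\sum_Y\sum_{y\in\Omega(Y)}\psi_Y(y)^2\le M$ is the mean number of indices in ii). The constants do not depend on $U$, $N$ or $M$.

\section{Lattice polarons}

We now turn to the quasiparticle properties. The polaron energy $E$ is the ground-state energy of Eq.~\eqref{H} minus that of the bath alone. The residue is $Z=|\langle\Phi_0|\Psi\rangle|^2$, where $\Psi$ and $\Phi_0$ are the ground states with and without interaction. We first let $N_s\to\infty$ at fixed filling $n_B=N/N_s$, and our statements hold for every accumulation point of this limit.

As $n_B\to0$, the variational equations of Ref.~\cite{Source} reduce to the two-body problem. On the infinite lattice they give $E\to-\epsilon_b$ and $Z\propto n_B$. For the exact model we prove the following.

{\it
\begin{enumerate}
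\item[(a)] For every $\alpha\ge0$ and $U<0$, $E\to e_\infty$ as $n_B\to0$.
\item[(b)] There is a number $N_0(\alpha)$ such that, for every $U<0$, either $N_*\le N_0$ or $N_*=\infty$.
\item[(c)] For every $\alpha\ge0$, $N_*=\infty$ for all sufficiently small $|U|$. For $\alpha=1$, $N_*=\infty$ also for all sufficiently large finite $|U|$.
\item[(d)] If $\alpha\ge1$, then $e_2<e_1$, and hence $N_*\ge2$, for every $U<0$. If $\alpha<1$, then $N_*=1$ for $|U|\ge40/(1-\alpha)$.
\item[(e)] For sufficiently small $|U|$,
\begin{equation}
|e_\infty|\ge c\,|U|^{-1-\alpha}\,\epsilon_b .\label{weak}
\end{equation}
\item[(f)] For every finite $k\le N_*$ and all sufficiently small $n_B$,
\begin{equation}
Z\le C_{k,U,\alpha}\,\big[n_B\ln^5(1/n_B)\big]^k .\label{residue}
\end{equation}
\end{enumerate}}

Statement (a), anticipated for continuum gases in Ref.~\cite{Yoshida}, is proved together with (f) in Appendix~\ref{appE}. Statements (d) and (e) are proved in Appendices~\ref{appC} and~\ref{appD}. Here we derive the central results, (b) and (c).

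First, we prove (b) by inserting the new boson among the $M$ outermost ones. Let $R_m(X)$ be the $m$th largest of the distances $|x_i|$. We choose $R(Y)=R_M(Y)$ and, with $\rho=R_{M+1}(X)$,
\[
a(y;X)=\min\big\{f_\rho(y),\ \eta_\rho(\dist(y,X))\big\},
\]
where $f_\rho$ rises linearly from zero at $|y|\le\rho/2$ to one at $|y|\ge\rho$. Conditions i) and ii) are immediate, and iii) holds because $R_{M+1}(Y,x)\le R_M(Y)$. Owing to the hard core, all these radii and $R_{M+1}(Y)$ are at least $R_0=\frac12(\sqrt{N-M-1}-1)$.

We use two facts from Appendix~\ref{appA}. The $j$th dyadic shell around the impurity holds at most $\kappa(X)\,j$ bosons, with $\langle\kappa\rangle\le C$. Moreover, a \emph{thin} set is occupied on average by at most $CR_0^{-1/5}$ bosons. A set is thin if it lies in $|x|\ge R_0$ and has at most $Cr^{3/2}$ sites within each radius $r$. It may depend on the positions of the other bosons.

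Each of the $M$ outermost bosons has $|x_i|\ge R_M(X_{\hat\imath})$, and the ring $R\le|x|\le R+R^{1/4}$ is thin. Thus $\mu\ge M-CR_0^{-1/5}$.

For the cost, note that the squared increment of a minimum is at most the sum of the squared increments of its entries. At fixed $\rho$, the entry $f_\rho$ costs at most $C$, and each entry $\eta_\rho(|y-x_i|)$ costs at most $C/\ln\rho$. Only bosons with $|x_i|\ge\rho/4$ affect $a$, and there are at most $M+C\kappa\ln\rho$ of them. These terms therefore cost at most $C(1+M/\ln R_0)$ on average.

A move can also change $\rho$ by one. This changes $a$ by at most $C/\rho$ on at most $C\rho^2$ sites, so each such move costs at most $C$. The only such moves are the four shifts and the hops of bosons with $|x_i|=\rho$. If several bosons have this radius, each lies on one of the two rings $|x|=R_M(X_{\hat\imath})$ and $|x|=R_{M+1}(X_{\hat\imath})$, which are thin. The mean number of these moves is therefore bounded. For large $R_0$, Eq.~\eqref{master} now reads
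\begin{equation}
c\,\ln(2M)\le C\left(1+\frac{M}{\ln R_0}\right).\label{contra}
\end{equation}
Fix $M$ such that $c\ln(2M)>2C$. Equation~\eqref{contra} then bounds $R_0$, and with it $N$, independently of $U$. This proves (b). Physically, the cost of entering the dilute edge of a large cluster stays bounded, while the gain from Bose symmetry keeps growing with the number of bosons met there.

Knowing that $N\le N_0$, we apply Eq.~\eqref{master} again. This time we take $M=N$, a constant radius $R$, and $a=\eta_R(\dist(y,X))$, for which $\mathcal W\le CN/\ln R$. Every saturated cluster thus satisfies, for large $R$,
\begin{equation}
\Pr\big(\max_i|x_i|>2R\big)\le\mu\le\frac{C}{\sqrt{\ln R}},\label{tight}
\end{equation}
uniformly in $U$. Saturated clusters are therefore bounded in size as well as in particle number.

For weak attraction such a cluster cannot exist. Fix $R$ so that the right side of Eq.~\eqref{tight} is below $1/2$. Since $e_\infty<0$, the hopping energy obeys $D_1(\Psi)\le|U|$. Inequality~\eqref{lady} of Appendix~\ref{appA} then gives $1/2\le\Pr(|x_1|\le2R)\le CR\sqrt{|U|}$, which fails for small $|U|$.

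For strong attraction and $\alpha=1$, suppose that $N_*$ is finite along a sequence $U\to-\infty$. By (b) and (d), we may take $N_*=N\ge2$ fixed. By Eq.~\eqref{tight}, a subsequence of the ground states converges in norm. The bound $e_\infty\le e_1\le U+8$ implies that the kinetic energy plus $|U|\Pr(0\notin X)$ is at most $8$. The limit state therefore has a boson at the origin with certainty, and kinetic energy at most $8$.

Now take a configuration in its support with $b$ occupied neighbors of the origin. The four hops of the central boson, the $b$ hops onto the origin and $4-b$ of the shifts all lead to zero amplitude. These moves alone contribute exactly $8$ to the kinetic energy. The outward hops of the outermost boson add a strictly positive amount, because a normalizable state cannot equal a nonzero constant along a ray. This contradiction completes the proof of (c).

Let us now discuss the polaron energy. By (a) and (d), the Chevy value $-\epsilon_b$ is exact in the dilute limit for a heavy impurity at strong coupling. It is never exact for $t_A\ge t_B$, which includes the case $t_A=t_B$ computed in Ref.~\cite{Source}. In that case Eq.~\eqref{weak} shows that it underestimates the binding by a factor at least of order $(t/U)^2$ as $U\to0$. For every $t_A<t_B$, including the static well, $N_*$ changes from infinity at weak coupling to one at strong coupling. This is a transition of the kind discussed in Ref.~\cite{Chen}.

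Turning to the residue, Eq.~\eqref{residue} shows that $Z\to0$ as $n_B\to0$ for \emph{every} attraction. For $t_A\ge t_B$ it vanishes at least as fast as $n_B^2$, up to logarithms. In the regimes of (c) it vanishes faster than any power of $n_B$. The weak-coupling quasiparticle reported in Ref.~\cite{Source} therefore does not persist down to $n_B=0$ in the thermodynamic limit. The size of the dimer grows as $e^{2\pi T/|U|}$, however, so we expect this breakdown to be invisible on a lattice of fixed size when $|U|$ is small.

Finally, exchanging particles and holes in Eq.~\eqref{H} gives $E(n_B,U)=U+E(1-n_B,-U)$ and $Z(n_B,U)=Z(1-n_B,-U)$, a symmetry also noted in Ref.~\cite{Dominguez}. All of (a)--(f) thus carry over to the repulsive polaron near unit filling, with holes in place of bosons.

\section{Conclusions}

We have studied an impurity in a dilute gas of hard-core bosons on the square lattice, working directly with the microscopic Hamiltonian. A cluster that cannot bind further bosons must be small, uniformly in the coupling. As a result, the impurity binds infinitely many bosons at weak attraction and, for equal tunneling amplitudes, also at strong attraction. The polaron energy then lies below that of every finite cluster in the dilute limit, and the residue decays faster than any power of the filling.

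Some questions remain open. We have not computed $N_0$ or the thresholds in (c). For $t_A=t_B$ at intermediate coupling we have shown that at least two bosons bind, but not that infinitely many do. We have also not proved that the exponent in Eq.~\eqref{weak} is optimal.

Our results provide exact constraints for approximate theories and simulations of lattice polarons. Quantum gas microscopes can measure the distance from the impurity to its $k$th nearest boson. By Eq.~\eqref{agmon}, this distance stays finite as the gas is diluted for every $k\le N_*$.

{\bf Data availability statement.-} All results are analytical, and no data were generated.

\appendix

\section{Density of a saturated cluster}\label{appA}

Let $Q_l=[-2^l,2^l)^2$, $\Sigma_0=Q_0$ and $\Sigma_l=Q_l\setminus Q_{l-1}$. Let $m_l$ be the number of bosons in the shell $\Sigma_l$, and $\tilde m_j=\sum_{|l-j|\le2}m_l$. We first show that for any $K$ there is a $C_K$ such that, for all $j\ge1$,
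\begin{equation}
H_N-e_\infty\ge4^{-j}(K\tilde m_j-C_Kj).\label{op}
\end{equation}

Use Eqs.~\eqref{split} with $\vartheta=\min(|x|/2^j,2^j/|x|)^2$, and put $w_l=16^{-|l-j|}$. On $\Sigma_l$ we have $\gamma_\vartheta\le Cw_l4^{-l}$ and, for $l\ge1$, $\sin^2\vartheta\ge cw_l$. Given a small $\varepsilon$, tile each shell with $l\ge l_0(\varepsilon)$ by dyadic squares of side $s$, where $\varepsilon4^{l-1}/l<s^2\le\varepsilon4^l/l$. There are at most $16l/\varepsilon$ squares in the shell.

Expansion in cosine modes gives $|f(x)-f(z)|^2\le C\ln s\,D_\square(f)$ for any two sites of a square, where $D_\square$ keeps its internal bonds. If $f$ vanishes at one site, it follows that $D_\square(f)\ge(c/\varepsilon)4^{-l}\sum_\square f^2$. This applies to $\Psi_I$, as a function of $x_i$, in every square that holds another boson. At most $16l/\varepsilon$ bosons of the shell are alone in their squares. After summing over $I$, the shell contributes at least
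\[
w_l4^{-l}\big[(c/\varepsilon)(m_l-16l/\varepsilon)-Cm_l\big]
\]
to $H_N-e_\infty$. For $l<l_0$ the hard core bounds $m_l$ by a constant. Since $\sum_lw_l4^{-l}(l+1)\le Cj4^{-j}$, a small enough $\varepsilon$ gives Eq.~\eqref{op}.

We now use an exponential weight in the manner of Agmon~\cite{Agmon}. Let $\theta_j$ equal one for $2^{j-1}\le|x|\le2^j$ and fall linearly to zero at $|x|=2^{j-2}$ and $|x|=2^{j+1}$. Put $V=[\sum_i\theta_j(x_i)^2]^{1/2}$, so that $m_j\le V^2\le\tilde m_j$. For any allowed move, $(V-V')^2\le\sum_i[\theta_j(x_i)-\theta_j(x_i')]^2\le C$. Hence $\Gamma(e^V)\le C_14^{-j}\tilde m_je^{2V}$.

Equations~\eqref{gs} and~\eqref{op} with $K=C_1+1$ give $\langle e^{2V}(V^2-Cj)\rangle\le0$. Separating the configurations with $V^2\le2Cj$, we find
\begin{equation}
\big\langle e^{2\sqrt{m_j}}\big\rangle\le e^{C\sqrt j}.\label{expm}
\end{equation}
Thus $\kappa=\sup_{j\ge1}m_j/j$ satisfies $\Pr(\kappa>v)\le\sum_je^{(C-2\sqrt v)\sqrt j}$, and so $\langle\kappa\rangle\le C$.

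Next, apply Eq.~\eqref{gs} to $F=\theta_j(x_N)$, and Eq.~\eqref{splitb} with $I=\{N\}$ to $F\Psi$. Since $\langle\tilde m_j\rangle\le Cj$,
\[
\sum_YD(\theta_j\psi_Y)\le Cj4^{-j},\qquad\sum_Y\|\theta_j\psi_Y\|^2\le Cj .
\]
The discrete Ladyzhenskaya inequality $\sum f^4\le C\|f\|^2D(f)$ implies, for any finite set $S$,
\begin{equation}
\sum_{x\in S}f(x)^2\le C|S|^{1/2}\|f\|\,D(f)^{1/2}.\label{lady}
\end{equation}
A thin set $S(Y)$ has at most $C2^{3j/2}$ sites in $\Sigma_j$. Applying Eq.~\eqref{lady} in each shell and the Cauchy-Schwarz inequality in $Y$, we obtain
\begin{equation}
\sum_Y\sum_{x\in S(Y)}\psi_Y(x)^2\le C\!\sum_{2^j\ge R_0}\!j2^{-j/4}\le CR_0^{-1/5}.\label{thin}
\end{equation}

\section{Energy gain}\label{appB}

Here we derive Eq.~\eqref{master} from Eq.~\eqref{gain}. Fix $Y$. For integer $k$, let $\nu_k$ be the number of sites of $\Omega(Y)$ with $\psi_Y\ge2^k$. By i), the form $D_{Y,y}$ omits at most $P=72M\sqrt R$ bonds of $\Omega(Y)$.

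Consider $y\in\Omega(Y)$ with $2^k\le\psi_Y(y)<2^{k+1}$. We call it good if $\dist(y,Y)\ge R^{1/4}$ and $\nu_k\ge P^2$. At most $P+P^2\le CR^{3/2}$ sites with $\psi_Y>0$ fail to be good, so they form a thin set. By Eq.~\eqref{thin}, the good pairs $(Y,y)$ carry a total weight $\mu_g=\sum\psi_Y(y)^2\ge\mu-CR_0^{-1/5}$.

Fix a good $y$. Let $s=\arsinh[\sqrt M\psi_Y/\psi_Y(y)]$ and $J=1+\lfloor\log_4M\rfloor$. For $k-J<l\le k$ we have $\sqrt M\,2^l/\psi_Y(y)\ge1/2$. Hence $s$ rises by at least $\arsinh\frac12-\arsinh\frac14$ as $\psi_Y$ goes from $2^{l-1}$ to $2^l$. Truncate $s$ to this range and rescale it to a function $f_l$ with values in $[0,1]$. The ranges do not overlap, so $D_{Y,y}(s)\ge c\sum_lD_{Y,y}(f_l)$.

The function $f_l$ equals one on $\nu_l$ sites and is nonzero on at most $\nu_{l-1}$ sites. From any site of $\Omega(Y)$, the outward horizontal and vertical rays stay in $\Omega(Y)$. Every row and every column that meets $\{f_l=1\}$ therefore contributes at least one to $\sum|f_l-f_l'|$, summed over the bonds of $\Omega(Y)$. The product of the numbers of these rows and columns is at least $\nu_l$. Consequently,
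\[
2\sqrt{\nu_l}\le\sum|f_l-f_l'|\le P+2\sqrt{\nu_{l-1}D_{Y,y}(f_l)} .
\]
Since $\nu_l\ge\nu_k\ge P^2$, we get $D_{Y,y}(f_l)\ge\nu_l/4\nu_{l-1}$. The inequality of arithmetic and geometric means then yields
\begin{equation}
D_{Y,y}(s)\ge cJ\,(\nu_{k-J}/\nu_k)^{-1/J}.\label{levels}
\end{equation}

At most $\nu_k$ sites have level $k$, and $\sum_k4^k\nu_k\le\frac43\sum_{\Omega(Y)}\psi_Y^2$. Summing over the good pairs gives
\[
\sum\psi_Y(y)^2\frac{\nu_{k-J}}{\nu_k}\le\sum_{Y,k}4^{k+1}\nu_{k-J}\le4^{J+2}M .
\]
Jensen's inequality for the convex function $v^{-1/J}$, applied to Eqs.~\eqref{gain} and~\eqref{levels}, now shows that
\[
\mathcal W\ge\frac{cJ\mu_g}{M}\Big(\frac{\mu_g}{4^{J+2}M}\Big)^{1/J}\ge\frac{cJ}{64}\Big(\frac{\mu_g}{M}\Big)^2,
\]
which is Eq.~\eqref{master}.

\section{Dimers and trimers}\label{appC}

The dimer wave function $\varphi>0$ decays exponentially and solves $-T\Delta\varphi+U\varphi(0)\delta_{x,0}=-\epsilon_b\varphi$. Its Fourier transform can be taken as $1/d_{\mathbf k}$, with $d_{\mathbf k}=\epsilon_b+T(4-2\cos k_x-2\cos k_y)$. Let $g_p$ be the Brillouin-zone average of $d_{\mathbf k}^{-p}$. Then $\varphi(0)=g_1=1/|U|$, $\|\varphi\|^2=g_2$ and $\sum\varphi=1/\epsilon_b$.

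For $\alpha\ge1$, take $\Phi(x,y)=\varphi(x)+\varphi(y)$ for $x\ne y$. Direct substitution gives
\[
(H_2-e_1)\Phi=2\,\mathbf 1_{x\sim y}\Phi+U[\delta_{x,0}\varphi(y)+\delta_{y,0}\varphi(x)],
\]
which is summable. The cutoff $\zeta_\Lambda(x)\zeta_\Lambda(y)$ has a localization error $O(1/\ln\Lambda)$. It is therefore enough to show that $\mathcal I=\sum_{\{x,y\}}\Phi(H_2-e_1)\Phi$ is negative. Using $2\le T$ and $T\sum_{\langle x,y\rangle}\Phi^2=(\epsilon_b+8T)g_2-g_1$, we find
\[
\mathcal I\le\Big[(\epsilon_b+8T)g_2-\frac1{\epsilon_b}\Big]+\Big[g_1-\frac{g_2}{g_1}\Big].
\]
The second bracket is negative because $g_2>g_1^2$. For the first, the square-lattice Green's function is $g_1=2\mathsf K/[\pi(\epsilon_b+4T)]$. Differentiating in $\epsilon_b$ gives $g_2=2\mathsf E/[\pi\epsilon_b(\epsilon_b+8T)]$. Here $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $4T/(\epsilon_b+4T)$. Since $\mathsf E<\pi/2$, the first bracket is negative too, and $e_2<e_1$.

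For $\alpha<1$ we construct, for every $N$, a positive function with $(H_N+\epsilon_b)\Phi\ge0$. Writing a finitely supported trial state as $F\Phi$, as in Eq.~\eqref{gs}, then gives $e_N\ge-\epsilon_b$. Normalize $\varphi(0)=1$, let $\varphi_1\le1$ be its value next to the origin, and put $\sigma=\sum_{x_i\ne0}\varphi(x_i)$. We choose
\[
\Phi(X)=\begin{cases}\sigma,&0\notin X,\\ 1-\sigma,&0\in X.\end{cases}
\]
The dimer equation at the origin reads $|U|=\epsilon_b+4T(1-\varphi_1)$. The assumption $|U|\ge40/(1-\alpha)$ thus implies $(1-\alpha)\epsilon_b\ge8T^2$. Also $\sigma\le|U|/\epsilon_b-1\le4T/\epsilon_b<1$, so $\Phi>0$.

If $0\notin X$, then $H_N+\epsilon_b$ acting on $\sum_i\varphi(x_i)$ leaves only the nonnegative terms from blocked hops. The function $\Phi$ equals this sum at $X$ and nowhere exceeds it, so $(H_N+\epsilon_b)\Phi\ge0$ at $X$.

If $0\in X$ and $b$ neighbors of the origin are occupied, the kinetic terms are as follows. The allowed hops of the noncentral bosons give $\epsilon_b\sigma/T-b(1-\varphi_1)$, and those of the central boson give $(4-b)(\Phi-\varphi_1-\sigma)$. Blocked hops give at least $2b\Phi$. The shifts give at least
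\[
\alpha\big[(4-b)(\Phi-\varphi_1)-(4+\epsilon_b/T)\sigma+b-b\sigma\big].
\]
Adding $(U+\epsilon_b)\Phi$, we obtain
\begin{align*}
(H_N+\epsilon_b)\Phi\ge{}&\sigma\big[(1-\alpha)\epsilon_b/T-4T(1+\varphi_1)\big]\\
&+(2+\alpha)b\varphi_1\ \ge\ 0 .
\end{align*}
This completes the proof of (d).

\section{Energy at weak coupling}\label{appD}

We work in the laboratory frame, with the impurity at $r$. Any trial state there bounds $e_N$ from above, as one sees by taking the norm over $r$ at fixed relative positions.

Let $G_\ell$ be the Dirichlet Green's function of $-\Delta$ in a disk of radius $\ell$, with its pole at the center. Inside the disk, $G_\ell(x)=\frac1{2\pi}\ln\frac{\ell}{1+|x|}+O(1)$~\cite{Lawler}. For $1\ll\xi\ll\ell$, set $g=\min(G_\ell,h)$, where $h=\frac1{2\pi}\ln(\ell/\xi)-C$ is chosen so that $g=h$ for $|x|\le3\xi$. Summation by parts gives $D(g)\le h$ and $D(G_\xi)=G_\xi(0)$. For $|r|\le\xi$, define the orbital
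\[
\phi_r(x)=g(x)+G_\xi(x-r)/T .
\]
Its norm is independent of $r$ and of order $\ell$. Moreover, $\sum\phi_r^4\le C\ell^2$ and $\phi_r\le C\ln\ell$.

The two terms of $\phi_r$ have gradients on disjoint bonds. Thus $D(\phi_r)$ plus the recoil energy $\alpha\sum_{e=e_x,e_y}\|\phi_{r+e}-\phi_r\|^2$ is at most $p=\phi_r(r)=h+G_\xi(0)/T$. The potential energy is $-|U|p^2$. We require $1\le p-1/|U|\le C$, so that the sum of these energies is at most $-1$.

Let $\Phi=\chi(r)\prod_i\phi_r(x_i)/\|\phi_r\|$, where $\chi\ge0$ is normalized, supported in $|r|\le\xi$, and has $D(\chi)\le C/\xi^2$. Before the hard core is imposed, its energy is at most $C/\xi^2-cN/\ell^2$.

Now multiply by $F=\min_{i<j}\eta_\ell(|x_i-x_j|)$, a nearest-pair factor in the spirit of Dyson~\cite{Dyson}. On hops that change $F$ we use $(F\Phi-F'\Phi')^2\le2(\Phi-\Phi')^2+2\Phi^2(F-F')^2$. The last term sums to at most $CN^2/(\ell^2\ln\ell)$. The remaining extra kinetic energy and the lost potential energy both require some boson to lie within $\ell^{1/4}+1$ of another. This carries an additional factor $CN^2\ell^{-3/2}\ln^2\ell$, so both are $O(\ell^{-3})$ when $N\le C\ln\ell$. Therefore
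\[
H[F\Phi]\le\frac C{\xi^2}-\frac{cN}{\ell^2}+\frac{CN^2}{\ell^2\ln\ell}+O(\ell^{-3}).
\]

Take $N=\lfloor c_1/|U|\rfloor$ and $\ell^2=C_2N\xi^2$, with $c_1$ small and $C_2$ large. The condition on $p$ fixes $\ln\ell=2\pi T/|U|-\frac\alpha2\ln N+O(1)$. The energy is then at most $-cN/\ell^2$, and $\|F\Phi\|\le1$. Hence $e_N\le-cN^{1+\alpha}e^{-4\pi T/|U|}$. Since $g_1=1/|U|$ gives $\epsilon_b\sim32Te^{-4\pi T/|U|}$, Eq.~\eqref{weak} follows.

\section{Dilute limit}\label{appE}

In this appendix constants may also depend on $U$ and $k$. Let $\mathcal E(N)$ be the ground-state energy of the bath on the periodic lattice. For $N'<N\le N_s/2$,
\begin{equation}
0\le\mathcal E(N'+1)-\mathcal E(N')\le Cn_B .\label{chem}
\end{equation}
The first inequality follows by dropping the hopping energy of one boson. For the second, insert a boson with $a=\mathbf 1_{y\notin X}$. The cost~\eqref{cost} is at most $CN'$, and the squared norm is $N_s-N'$.

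To bound $E$ from above, choose a normalized $k$-boson state $\chi$, supported in $|x_i|\le\rho$, with energy below $e_\infty+\varepsilon$. Multiply it by the bath ground state of the other $N-k$ bosons, and by the indicator $F$ that none of them lies within $\rho$. The shift energy of a normalized product is at most the sum of those of its factors. By translation invariance of the bath, $1-\langle F\rangle$ and $\langle\Gamma(F)\rangle$ are $O(n_B\rho^2)$. Equations~\eqref{gs} and~\eqref{chem} give $E\le e_\infty+\varepsilon+O(n_B\rho^2)$.

For the lower bound, use Eqs.~\eqref{split} with $\vartheta=\frac\pi2(1-\zeta_\rho)$. The hard core bounds the localization error by $TD(\vartheta)\le C/\ln\rho$. The bosons outside $I$ lie within $\rho$ of the impurity and do not feel the periodic boundary. Those in $I$ have hopping energy at least $\mathcal E(|I|)$. With $m(X)$ the number of bosons within $\rho$, Eq.~\eqref{chem} gives
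\begin{equation}
H_N-\mathcal E(N)\ge e_{m(X)}-\frac C{\ln\rho}-Cn_B\rho^2 .\label{lower}
\end{equation}
Letting $n_B\to0$ first in both bounds proves (a).

Now fix a finite $k$ with $1\le k\le N_*$, and put $2\delta=e_{k-1}-e_\infty>0$. Let $r_k$ be the distance from the impurity to its $k$th nearest boson. For a large fixed $\rho_0$ and small $n_B$, statement (a) and Eq.~\eqref{lower} show that states supported in $r_k>\rho_0$ lie at least $\delta$ above the ground state.

Take $F=\mathbf 1_{r_k>\rho_0}e^{\beta\sqrt{r_k}}$ with $0<\beta\le1$. The distance $r_k$ changes by at most one, and only under shifts or hops of the at most $8r_k$ bosons at that distance. Hence $\Gamma(F)\le C\beta^2F^2+C_{\rho_0}$. Equation~\eqref{gs} gives $\delta\langle F^2\rangle\le\langle\Gamma(F)\rangle$. For small $\beta$ we conclude, uniformly in small $n_B$, that
\begin{equation}
{\Pr}_\Psi(r_k>\rho)\le Ce^{-2\beta\sqrt\rho}.\label{agmon}
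\end{equation}

It remains to bound the probability of the complementary event in $\Phi_0$. Choose $j$ with $4^j\le1/n_B<4^{j+1}$ and apply Eq.~\eqref{splita} to the bath with $\vartheta=(1+|x|/2^j)^{-2}$, so that $\gamma_\vartheta\le C4^{-j}\vartheta^2$. By Eq.~\eqref{chem}, the bosons outside $I$ have energy at least $\mathcal E(N)-Cn_B|I|$. Tile the lattice by rectangles with sides of order $(\varepsilon4^j/j)^{1/2}$. The argument leading to Eq.~\eqref{op} gives
\[
H_{\rm bath}-\mathcal E(N)\ge4^{-j}\Big[K\sum_i\vartheta(x_i)^2-C_Kj\Big].
\]
The exponential weight used for Eq.~\eqref{expm} then shows that the number $m$ of bosons in any square of side $2^j$ obeys $\langle e^{2\sqrt m}\rangle\le e^{C\sqrt j}$. In particular, $\langle m^k\rangle\le Cj^k$.

Let $u(x_1,\dots,x_k)=\|\hat c_{x_1,B}\cdots\hat c_{x_k,B}\Phi_0\|$. Multiply the Schr\"odinger equation by $\Phi_0$ and sum over the other $N-k$ coordinates. With the Cauchy-Schwarz inequality and Eq.~\eqref{chem}, this gives $-\Delta u\le Cn_Bu$, where $\Delta$ acts on all $k$ positions. Consequently $u\le Ce^{\Delta/n_B}u$, and Jensen's inequality gives $u^2\le Ce^{\Delta/n_B}u^2$.

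The one-particle heat kernel at time $1/n_B$ is bounded by $Cn_Be^{-|x|\sqrt{n_B}}$. Summing over squares with H\"older's inequality, we find $u^2\le C(n_Bj)^k$, and therefore
\[
{\Pr}_{\Phi_0}(r_k\le\rho)\le C\big[\rho^2n_B\ln(1/n_B)\big]^k .
\]
Finally, $\sqrt Z\le{\Pr}_\Psi(r_k>\rho)^{1/2}+{\Pr}_{\Phi_0}(r_k\le\rho)^{1/2}$. Choosing $\rho=C\ln^2(1/n_B)$ with $C$ large proves Eq.~\eqref{residue}.

\end{document}
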